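\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref,titlesec}
\titleformat{\section}[hang]{\bfseries\large}{\thesection.}{0.5em}{}[]
\titleformat{\subsection}[runin]{\bfseries\normalsize}{\thesubsection.}{0em}{\ }[.]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cR{\mathcal R}
\def\ep{\epsilon}\def\ve{\varepsilon}\def\br{\mathbf r}\def\wts{\widetilde\sigma}

\begin{document}

\title{Hydrodynamic limit with optimal rate for\\ asymmetric simple exclusion with arbitrary reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
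\maketitle

\begin{abstract}
We study the asymmetric simple exclusion process on $\{1,\ldots,N\}$ with a fixed drift and symmetric jump rate $\sigma_N\ge0$.
The reservoir rates are integrable functions of time, and they may be slowed down, accelerated or left unscaled.
For every $\sigma_N=o(N)$, the density converges under the hyperbolic scaling to the entropy solution of Burgers equation with explicit boundary data.
This removes both accelerations from a theorem of Xu and proves Xu's conjecture on unscaled reservoirs.
For rates constant in time, the height function lies within order $N^{-1/2}+(\sigma_N/N)\log(N/\sigma_N)$ of the macroscopic solution, uniformly in the rates and the initial configuration.
This order is optimal.
The quasi-static limit on all longer time scales follows as well.
\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) coupled to two reservoirs \cite{Liggett75} is a basic model of boundary driven transport.
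Its stationary phase diagram is known for general rates \cite{DEHP93,USW04}.
Less is known about its time evolution.
On $\bZ^d$ the density follows the entropy solution of Burgers equation \cite{Reza91}.
On a segment one expects the same equation with the boundary conditions of \cite{BLN79,Otto96}, and the problem is to identify the data that a given reservoir imposes.

Let particles jump to the right at rate $p+\sigma_N$ and to the left at rate $\sigma_N$, and let the reservoir rates carry a factor $\wts_N$.
Bahadoran \cite{Baha12} proved the limit for fixed $\sigma_N$ and constant reservoir rates which are tied to the bulk rates by Liggett's relation.
Xu \cite{Xu21} treated time dependent rates, bounded above and away from zero, assuming $N^{5/7}\ll\sigma_N\ll N$ and $\wts_N\to\infty$.
In \cite{Xu22}, Xu treated slow reservoirs, and reservoirs acting only against the drift, for $\sigma_N$ of order $N^\kappa$ with $1/2<\kappa<1$.
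That paper conjectures the boundary data for $\wts_N=1$, a case listed as open in \cite{Xu21}, and expects the acceleration of the bulk to be unnecessary.
Longer time scales were studied in \cite{DMOX22} for smooth data under a sign condition, and the extension to non-smooth data is conjectured in \cite[Section 2.3]{Xu21}.

In this article we settle these questions.
Theorem \ref{thm:hyd} gives the hydrodynamic limit for all $0\le\sigma_N=o(N)$ and all strengths of the reservoirs, and Theorem \ref{thm:qs} gives the quasi-static limit.
This is the whole inviscid range, since viscosity survives when $\sigma_N$ is of order $N$ \cite{CG21}.
Both results come from a non-asymptotic estimate, Theorem \ref{thm:rate}, whose constant depends on none of the parameters.
For constant rates the estimate is optimal, by Theorem \ref{thm:opt}.
It is the sum of $N^{-1/2}$, produced by the noise of the reservoirs, and of the rate $\nu\log(1/\nu)$ known for deterministic equations with viscosity $\nu$ \cite{CD25}.
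Finer results exist in special situations: on $\bZ$ \cite{ACG,ACH}, for the half-line process started empty \cite{He}, and for the totally asymmetric half-line process \cite{DZ26}.
We know of no earlier rate of convergence for the open ASEP with general rates and initial data.

The proof compares the height function with a variational formula and has three steps.
First, we control rarefaction fans on $\bZ$.
This uses two known devices.
One is an exponential identity of the type found in \cite{Rains,EJS}, see \cite{LS23} for the ASEP.
The other is the comparison of the labels of second class particles with a blocking measure \cite{FKS91,BS09}, which replaces the envelope property of \cite{Sep99}; see also \cite{ACH}.
Second, we use fans as test functions, in the spirit of \cite{BSo91}, against a logarithmic barrier.
The resulting upper bound holds up to the boundary, whatever happens there.
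Third, we apply G\"artner's transform \cite{Gar88} to the labels and obtain a reflection inequality for the boundary current.
The last two steps, Proposition \ref{prop:upper} and Lemma \ref{lem:refl}, are the main new points.
Unlike the method of \cite{Xu21}, ours depends on attractiveness.

\bigskip
\noindent\textbf{Keywords.}
Open ASEP, Hydrodynamic limit, Rate of convergence, Hamilton--Jacobi equation, Quasi-static limit.

\section{Open ASEP and main results}

For $N\ge2$ and $\eta\in\{0,1\}^N$, let $\eta^{i,i+1}$ be $\eta$ with the values at $i$, $i+1$ swapped, and let $\eta^i$ be $\eta$ with the value at $i$ flipped.
We consider the process $\eta(t)$, $0\le t\le T$, generated by $NL_t$, where
\begin{equation}\label{eq:gen}
\begin{aligned}
L_tf(\eta)=\;&\sum_{i=1}^{N-1}\big[p\eta_i(1-\eta_{i+1})+\sigma\big]\big[f(\eta^{i,i+1})-f(\eta)\big]\\
&+\big[\alpha(t)(1-\eta_1)+\gamma(t)\eta_1\big]\big[f(\eta^1)-f(\eta)\big]\\
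&+\big[\delta(t)(1-\eta_N)+\beta(t)\eta_N\big]\big[f(\eta^N)-f(\eta)\big].
\end{aligned}
\end{equation}

\subsection{Parameters}
Throughout, $p>0$, $\sigma\ge0$, and $\br=(\alpha,\beta,\gamma,\delta)$ consists of nonnegative functions in $L^1([0,T])$.
Write $J(u)=u(1-u)$.
The \emph{effective densities} of the reservoirs are
\begin{equation}\label{eq:eff}
\begin{aligned}
\rho_-[\br]&=\frac{p+\alpha+\gamma-\sqrt{(p-\alpha+\gamma)^2+4\alpha\gamma}}{2p},\\
\rho_+[\br]&=\frac{p-\beta-\delta+\sqrt{(p-\beta+\delta)^2+4\beta\delta}}{2p}.
\end{aligned}
\end{equation}
Both lie in $[0,1]$.
They are the smaller root of $pJ(\rho)=\alpha(1-\rho)-\gamma\rho$ and the larger root of $pJ(\rho)=\beta\rho-\delta(1-\rho)$.

\subsection{Hydrodynamic limit}
Fix $p$, $T$ and $\br$.
In \eqref{eq:gen} take $\sigma=\sigma_N$ and the rates $\wts_N\br$, where
\begin{equation}\label{eq:assp}
\begin{gathered}
\sigma_N/N\to0,\qquad \wts_N\to\wts\in[0,\infty],\\
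\text{and, if }\wts=\infty,\quad \alpha+\gamma>0,\ \ \beta+\delta>0\ \text{ a.e.}
\end{gathered}
\end{equation}
Put $\rho_\pm=\lim_N\rho_\pm[\wts_N\br]$.
Thus $\rho_\pm=\rho_\pm[\wts\br]$ if $\wts<\infty$, while $\rho_-=\alpha/(\alpha+\gamma)$ and $\rho_+=\delta/(\beta+\delta)$ if $\wts=\infty$.
The macroscopic problem is
\begin{equation}\label{eq:cl}
\partial_tu+p\partial_xJ(u)=0,\qquad u|_{x=0}=\rho_-,\quad u|_{x=1}=\rho_+,\quad u|_{t=0}=u_0,
\end{equation}
in the sense recalled in Section \ref{sec:pde}.
Write $\langle\eta,\phi\rangle=N^{-1}\sum_i\phi(i/N)\eta_i$.

\begin{thm}[Hydrodynamic limit]\label{thm:hyd}
Assume \eqref{eq:assp}, and that $\langle\eta(0),\phi\rangle\to\int\phi u_0\,dx$ in probability for all $\phi\in\mathcal C([0,1])$.
Let $u$ be the entropy solution of \eqref{eq:cl}.
Then for all such $\phi$,
\[
\sup_{0\le t\le T}\Big|\langle\eta(t),\phi\rangle-\int_0^1\phi(x)u(t,x)\,dx\Big|\to0\quad\text{in probability}.
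\]
\end{thm}

Let $\pi_c$ be the Bernoulli product measure of density $c$.

\begin{cor}[Local equilibrium]\label{cor:loc}
In the same setting, for every function $f$ of $n$ occupation variables and every continuous $\varphi$, in probability,
\[
\int_0^T\frac1N\sum_{i=0}^{N-n}\varphi\Big(t,\frac iN\Big)f\big(\eta_{i+1}(t),\ldots,\eta_{i+n}(t)\big)dt\to\int_0^T\!\!\int_0^1\varphi\,\pi_{u(t,x)}(f)\,dx\,dt.
\]
\end{cor}

The case $\wts=\infty$ contains the main theorem of \cite{Xu21}.
The case $\wts_N=1$ is the conjecture of \cite[Section 2.4]{Xu22}.

\begin{rem}
The last condition in \eqref{eq:assp} cannot be dropped.
Take $\sigma_N=\gamma=\delta=0$, $\beta=1$, $pT<1$, the empty initial state, and $\alpha=\mathbf1_U$ with $U$ open and dense in $[0,T]$, $|U|<T$.
If $\wts_N\to\infty$ slowly enough, the mass at time $T$ tends to $p|U|/4$, by the case $\wts<\infty$.
If $\wts_N$ grows fast enough, site $1$ is refilled almost instantly at all times, and the mass tends to $pT/4$.
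\end{rem}

\subsection{Rate of convergence}
Now let $N$, $\sigma$ and $\br$ in \eqref{eq:gen} be arbitrary.
For $0\le i\le N$, let $H_i(t)$ be the net number of particles that have crossed from $i$ to $i+1$ by time $t$, minus $\sum_{j\le i}\eta_j(0)$.
Here $0$ and $N+1$ stand for the reservoirs.
Then $\eta_i=H_{i-1}-H_i$.
Set $h_N(t,i/N)=H_i(t)/N$ and interpolate linearly.

Let $h$ be given by the variational formula \eqref{eq:var} below, with initial datum $h_N(0,\cdot)$ and boundary data $\rho_\pm[\br]$.
We shall see that $-\partial_xh$ is the corresponding entropy solution.
Denote by $\|\cdot\|$ the supremum norm on $[0,T]\times[0,1]$, and put
\[
\nu=\frac\sigma{pN},\qquad \ve_N=\frac1{\sqrt N}+\nu\log\frac e\nu,
\]
the last term being $0$ if $\nu=0$.
For a second set of rates $\bar\br$, define
\[
\omega(\br,\bar\br)=p\int_0^T\bigg[\frac{|\alpha-\bar\alpha|+|\gamma-\bar\gamma|}{p+\bar\alpha+\bar\gamma}+\frac{|\beta-\bar\beta|+|\delta-\bar\delta|}{p+\bar\beta+\bar\delta}\bigg]dt.
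\]

\begin{thm}[Rate of convergence]\label{thm:rate}
There is a universal constant $C$ such that the following holds for all $N\ge2$, $p,T>0$, $0\le\sigma\le pN$ and all initial distributions.
If $\br$ is constant in time, then
\begin{equation}\label{eq:rate}
\bE\|h_N-h\|\le C(1+pT)\,\ve_N.
\end{equation}
For general $\br$, and any $\bar\br$ that is constant on each of $m$ intervals partitioning $[0,T]$,
\begin{equation}\label{eq:rate2}
\bE\|h_N-h\|\le C\big[(m+pT)\,\ve_N+\omega(\br,\bar\br)\big].
\end{equation}
\end{thm}

\begin{thm}[Optimality]\label{thm:opt}
Given $p,T>0$, there are $c,\nu_0>0$ and $N_0$ with the following property.
For all $N\ge N_0$ and $0\le\sigma\le\nu_0pN$, there are constant rates and an initial configuration such that $\bE\|h_N-h\|\ge c\,\ve_N$.
\end{thm}

For fixed rates of bounded variation, \eqref{eq:rate2} gives the order $\ve_N^{1/2}$.
We do not claim that this order is optimal.

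\subsection{Longer time scales}
Define the capacities of the two boundaries by
\begin{equation}\label{eq:cap}
A_-=pJ\big(\min\{\rho_-,\tfrac12\}\big),\qquad A_+=pJ\big(\max\{\rho_+,\tfrac12\}\big).
\end{equation}
Let $\bar u=\rho_-$ if $A_-<A_+$, $\bar u=\rho_+$ if $A_+<A_-$, and $\bar u=1/2$ if $A_-=A_+=p/4$.
The remaining case $A_-=A_+<p/4$ is the critical line, about which we make no claim.

\begin{thm}[Quasi-static limit]\label{thm:qs}
Take $\sigma_N$, $\wts_N\br$ and $\rho_\pm$ as in Theorem \ref{thm:hyd}.
Let $\eta(t)$ be generated by $\Upsilon_NNL_t$, where $\Upsilon_N\to\infty$, with arbitrary initial distribution.
For almost every $t$ such that $\rho_\pm(t)$ is off the critical line, $\langle\eta(t),\phi\rangle\to\bar u(t)\int\phi\,dx$ in probability for all $\phi\in\mathcal C([0,1])$.
\end{thm}

\section{Entropy solution and variational formula}\label{sec:pde}

A measurable $u$ with values in $[0,1]$ is an entropy solution of \eqref{eq:cl} if
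\begin{multline*}
\iint\Big[(u-k)^\pm\partial_t\varphi\pm p\mathbf1_{\{\pm(u-k)>0\}}\big(J(u)-J(k)\big)\partial_x\varphi\Big]dx\,dt+\int(u_0-k)^\pm\varphi(0,x)\,dx\\
+p\int\big[(\rho_--k)^\pm\varphi(t,0)+(\rho_+-k)^\pm\varphi(t,1)\big]dt\ge0
\end{multline*}
for both signs, all $k\in[0,1]$ and all smooth $\varphi\ge0$ with $\varphi(T,\cdot)=0$.
This form \cite{Vov02} is equivalent to Otto's definition, which is the one used in \cite{Xu21,Xu22}.
We need two known facts.
\begin{itemize}
\item[(E1)] For measurable data with values in $[0,1]$ there is a unique entropy solution.
It belongs to $\mathcal C([0,T];L^1)$, and in this space it depends continuously on $(u_0,\rho_-,\rho_+)$ in $L^1$.
Solutions on consecutive time intervals concatenate.
See \cite{Otto96} and \cite[Sections 2.7--2.8]{MNRR96}.
\item[(E2)] Let $\rho_\pm$ be constant, $\sigma=\gamma=\delta=0$, $\alpha=p\rho_-$, $\beta=p(1-\rho_+)$.
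Let $\eta(0)$ have product distributions whose density profiles converge to $u_0$ in $L^1$.
Then for every $t>0$ the empirical measure converges in probability to $u(t,x)dx$, with $u$ the entropy solution \cite[Theorem 2.1]{Baha12}.
\end{itemize}

\subsection{The variational formula}
For $c\in\bR$ let $\psi_c(t,x)=J(c)t-cx$, and define
\[
F(t,x)=\max_{0\le c\le1}\psi_c(t,x),\qquad P(t,x)=\sup_{c\in\bR}\psi_c(t,x)=\frac{(t-x)^2}{4t}.
\]
The function $F$ is the height of the rarefaction fan.
It is convex, homogeneous of degree one and $1$-Lipschitz in each variable.
It equals $P$ for $|x|\le t$ and $x^-$ for $|x|\ge t$.
With $v=1-2c$,
\begin{equation}\label{eq:alg}
\psi_{c-\ep}(t,x)=\psi_c(t,x)+\ep(x-vt)-\ep^2t,\qquad P(t,x)=\psi_c(t,x)+\frac{(x-vt)^2}{4t}.
\end{equation}

A \emph{profile} is a Lipschitz function with slope in $[-1,0]$.
With $A_\pm$ as in \eqref{eq:cap}, let $\cL(t,x,v)$ equal $F(p,v)$ for $0<x<1$, $A_-(t)$ for $x=0$ and $A_+(t)$ for $x=1$.
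For a profile $h_0$, set
\begin{equation}\label{eq:var}
h(t,x)=\inf\Big\{h_0(w(0))+\int_0^t\cL\big(s,w(s),\dot w(s)\big)ds\Big\},
\end{equation}
over absolutely continuous $w:[0,t]\to[0,1]$ with $w(t)=x$.
Formulas of this kind go back to \cite{LeF88,JG91}.
Clearly \eqref{eq:var} has the semigroup property, and for two sets of data
\begin{equation}\label{eq:contr}
\|h-\bar h\|\le\sup|h_0-\bar h_0|+\int_0^T\big(|A_--\bar A_-|+|A_+-\bar A_+|\big)dt.
\end{equation}
Replacing a short final piece of a path by a segment shows that $h(t,y)\le h(t,x)+(x-y)^+$, so $h(t,\cdot)$ is a profile.

Since $\cL\ge\dot w^-$ a.e., a path that visits $y$ has value at least $h_0(y)+(y-x)^+$.
For $y=x\pm pt$ this is the value of the straight path from $y$.
Hence only paths within distance $pt$ of $x$ matter, and $0\le h(t,x)-h_0(x)\le pt/4$.
In particular $h$ is given near interior points by the Hopf--Lax formula, so $\partial_th=pJ(-\partial_xh)$ a.e.

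\begin{lem}\label{lem:cap}
If the boundary data are $\rho_\pm[\br]$ and $\rho_\pm[\bar\br]$, the integral in \eqref{eq:contr} is at most $\omega(\br,\bar\br)$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat the left end.
Let $g(c)=pJ(c)+\gamma c-\alpha(1-c)$ and $a=\min\{\rho_-,1/2\}$, and define $\bar g$, $\bar a$ likewise.
Then $g(a)\le0$, with equality if $a<1/2$.
If $a<\bar a$, then $\bar g(\bar a)-\bar g(a)\le g(a)-\bar g(a)$.
If $\bar a<a$, then $\bar g(a)-\bar g(\bar a)\le\bar g(a)-g(a)$.
In both cases the right side is at most $|\alpha-\bar\alpha|+|\gamma-\bar\gamma|$.
The left side is at least $(p+\bar\alpha+\bar\gamma)|J(a)-J(\bar a)|$, because $0\le J'\le1$ on $[0,1/2]$.
\end{proof}

\section{Proofs of the limit theorems}

The results rest on two propositions, proved in Sections \ref{sec:bd} and \ref{sec:est}.
In both, $\sigma\le pN$ and $C$ is universal.

\begin{prop}\label{prop:short}
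If $\br$ is constant and $pT\le1/10$, then $\bE\|h_N-h\|\le C\ve_N$.
\end{prop}

\begin{prop}\label{prop:stab}
Let $\bar\br$ be constant.
The processes with rates $\br$ and $\bar\br$, started from the same configuration, can be coupled so that $\bE\|h_N-\bar h_N\|\le C[\omega(\br,\bar\br)+\ve_N]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Refine the partition into at most $m+10pT$ intervals of length at most $1/(10p)$.
On each interval, compare $h_N$ with \eqref{eq:var} restarted from $h_N$ at the left endpoint.
By the two propositions and Lemma \ref{lem:cap}, the expected error is at most $C\ve_N$ plus $C$ times the contribution of that interval to $\omega$.
By the semigroup property and \eqref{eq:contr}, $\|h_N-h\|$ is at most the sum of these errors.
\end{proof}

\begin{lem}\label{lem:ident}
For measurable $\rho_\pm$ and $u_0=-h_0'$, the entropy solution of \eqref{eq:cl} is $-\partial_xh$.
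\end{lem}

\begin{proof}
For constant $\rho_\pm$, apply \eqref{eq:rate} to the process in (E2), whose effective densities are $\rho_\pm$.
Its empirical density converges both to $u$ and to $-\partial_xh$.
Step functions $\rho_\pm$ follow by concatenation.
The general case follows by approximation in $L^1$, using (E1) and \eqref{eq:contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyd}]
Let $\bar\br$ be the average of $\br$ on each of $m$ equal intervals.
We claim that $\sup_N\omega(\wts_N\br,\wts_N\bar\br)\to0$ as $m\to\infty$.
If $\wts<\infty$, this holds because $\bar\br\to\br$ in $L^1$.
If $\wts=\infty$, let $o_m(t)$ be the mean of $|\alpha-\bar\alpha|+|\gamma-\bar\gamma|$ over the interval containing $t$.
The first half of $\omega$ is at most $p\int o_m/(\bar\alpha+\bar\gamma)\,dt$.
The integrand is at most $2$ and tends to $0$ a.e.\ by Lebesgue's differentiation theorem.
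The second half is similar, and the claim follows.

Let $h^*$ be given by \eqref{eq:var} with $h_0(x)=-\int_0^xu_0$ and the limiting data $\rho_\pm$.
The profiles $h_N(0,\cdot)$ converge to $h_0$ uniformly in probability, and $\rho_\pm[\wts_N\br]\to\rho_\pm$ in $L^1$.
Letting $N\to\infty$ and then $m\to\infty$ in \eqref{eq:rate2}, and using \eqref{eq:contr}, we get $\|h_N-h^*\|\to0$ in probability.
For smooth $\phi$, summation by parts and Lemma \ref{lem:ident} finish the proof.
Continuous $\phi$ follow by approximation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loc}]
Consider the space-time empirical measure of $(t,i/N,\eta_{i+\cdot}(t))$.
Take a subsequence along which it converges in law, to $dt\,dx\,\mathfrak m_{t,x}(d\eta)$ say, and along which $\sigma_N$ converges in $[0,\infty]$.
Almost every $\mathfrak m_{t,x}$ is translation invariant.
Apply Dynkin's formula to averages of local functions against smooth compactly supported weights, and divide by $N(1+\sigma_N)$.
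This shows that $\mathfrak m_{t,x}$ is invariant for a nearest neighbour exclusion process on $\bZ$.
It is therefore a mixture of the $\pi_c$ \cite[Theorem VIII.3.9]{Liggett85}.

By Theorem \ref{thm:hyd}, the mean of $c$ in this mixture is $u(t,x)$.
Dynkin's formula for $h_N$, in which the symmetric part contributes $O(\sigma_N/N)$, shows that the mean of $pJ(c)$ is $\partial_th^*=pJ(u)$.
As $J$ is strictly concave, $\mathfrak m_{t,x}=\pi_{u(t,x)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qs}]
Let $t>0$ be a Lebesgue point of $\br$ at which the last condition of \eqref{eq:assp} holds, and fix $S>0$.
The process $\eta(t-(S-s)/\Upsilon_N)$, $0\le s\le S$, is of the type considered in Theorem \ref{thm:rate}.
With $\bar\br=\wts_N\br(t)$, its $\omega$ tends to $0$.
So its height at $s=S$ is asymptotically given by \eqref{eq:var}, with the constant capacities $A_\pm(t)$ and some initial profile.
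It remains to show that $h(S,x)-h(S,0)\to-\bar ux$ as $S\to\infty$, uniformly in $x$ and $h_0$.

If $A_\pm=p/4$, then $h(S,x)=\inf_y\{h_0(y)+F(pS,x-y)\}$.
The claim follows from $F(pS,z)=pS/4-z/2+O(1/S)$.

Let $A_-<A_+$, the other case being symmetric.
The function $g=h-A_-s+\rho_-x$ satisfies \eqref{eq:var} with the running cost $\cL-A_-+\rho_-\dot w\ge0$.
This cost vanishes at $x=0$, and for the speed $v=p(1-2\rho_-)>0$.
Hence $g\le\sup g(0,\cdot)\le\inf g(0,\cdot)+1$.
Choose $c\in[0,1]$ with $pJ(c)=A_+$.
Off $x=0$ we have $\cL\ge A_+-c\dot w$ a.e., so avoiding $0$ until time $S_0=3/(A_+-A_-)$ costs at least $2$.
Nearly optimal paths therefore visit $0$ before $S_0$.
It follows that $g(S,x)=g(S_0,0)$ for all $x$ when $S\ge S_0+1/v$.
\end{proof}

\section{Basic coupling and labels}\label{sec:coup}

From now on we use microscopic units.
We divide all rates by $p$, multiply time by $pN$, and multiply space and height by $N$.
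Thus $p=1$, $0\le\sigma\le N$, and the generator has no factor $N$.
Set
\[
\ell=1+\sigma,\quad \tau=\frac\sigma\ell,\quad K=\big\lceil\ell+N^{2/5}\big\rceil,\quad \cE=K\log\frac NK,\quad \lambda=N^{-1/3}.
\]
Unless stated otherwise we assume $N\ge C_0K$, with $C_0$ a large universal constant.
Note that $\sqrt N+\cE\le CN\ve_N$.
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $C_kN^{-k}$ for every $k$, uniformly in all parameters.
We freely intersect polynomially many such events.

\subsection{Clocks and comparison}
A \emph{height function} on an interval of $\bZ$ is a real function $H$ with $\eta_i=H_{i-1}-H_i\in\{0,1\}$.
Each site $i\in\bZ$ carries an up clock of rate $\ell$ and a down clock of rate $\sigma$, acting by
\[
H_i\mapsto\min\{H_{i-1},H_{i+1}+1\},\qquad H_i\mapsto\max\{H_{i-1}-1,H_{i+1}\}.
\]
At the left end, creation and annihilation clocks act by $H_0\mapsto H_1+1$ and $H_0\mapsto H_1$.
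The right end is the image of the left end under the symmetry $H_i\mapsto H_{N-i}+N-i$, which preserves the bulk dynamics.
All processes are adapted.
A \emph{solution} is a process on $\bZ$ that follows the clocks everywhere.

All these maps are monotone and commute with the addition of constants.
This gives the usual comparison principles.
\begin{itemize}
\item[(C1)] Let $H$, $H'$ follow the clocks inside a space-time rectangle.
If $H\le H'+M$ on its bottom and lateral sides, then the same holds inside.
\item[(C2)] On $\bZ_+=\{0,1,\ldots\}$, suppose that $H'$ uses all creation rings of $H$, and $H$ uses all annihilation rings of $H'$.
Then each of the orders $H\le H'+M$ and $\eta\le\eta'$ is preserved.
The same holds for two solutions.
\item[(C3)] On $\bZ_+$, suppose that $H$ has no annihilation and that its creation rings include the up rings of site $0$.
Then $H\ge X$ is preserved for every solution $X$.
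\end{itemize}

The next four lemmas are proved in Section \ref{sec:est}.
The first does not need $N\ge C_0K$.

\begin{lem}[Time regularity]\label{lem:time}
Let $H$ follow the up and down clocks at $n$ consecutive sites, and let $i$ be one of these sites or a neighbour.
Then
\[
\bP\Big\{\sup_{s\le t}|H_i(s)-H_i(0)|>2n+t+2\ell t/n+r\Big\}\le2e^{-r}.
\]
\end{lem}

Taking $n=t=r=K$, we see that w.o.p.
\begin{equation}\label{eq:time}
|H_i(t)-H_i(s)|\le C\big(|t-s|+K\big)\quad\text{for all }s,t\le N,\ |i|\le N^2.
\end{equation}
So it suffices to prove estimates at times that are multiples of $K$, or at integer times.

\begin{lem}[Bernoulli data]\label{lem:bern}
For $c\in(0,1)$ there are solutions $G^+$ and $G^-$, with initial data independent of the clocks, such that for each $t\le N$ and $i\in\bZ$, w.o.p.,
\[
|G^\pm_j(0)+cj|\le\lambda|j|+K\ \text{ for all }j,\qquad \pm\big(G_i^\pm(t)-\psi_c(t,i)\big)\le K.
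\]
\end{lem}

Comparing with $G^-$ centred at $z\in\bZ$ gives the following.
For given $c,z,t,i$, w.o.p., every solution $X$ and every $M\in\bR$ satisfy
\begin{equation}\label{eq:wedge}
X_j(0)\ge M-cj+\lambda|j-z|\ \ \forall j\quad\Longrightarrow\quad X_i(t)\ge M+\psi_c(t,i)-2K.
\end{equation}

\begin{lem}[Stationary current]\label{lem:stat}
Let $\mu\ge0$ and $c\in[0,1/2]$.
Let $G^c$ be the process on $\bZ_+$ with creation rate $(1+\mu)c$ and annihilation rate $\mu(1-c)$, started from $\pi_c$ with $G^c_0(0)=0$.
Then $\Delta_c=\sup_{t\le N}|G^c_0(t)-J(c)t|$ satisfies $\bE\Delta_c\le C(\sqrt N+\cE)$.
\end{lem}

\begin{lem}[Locality]\label{lem:local}
Let $H$, $H'$ be processes on $\bZ_+$ or on $\{0,\ldots,N\}$ that agree at time $0$ and follow the same clocks at all sites $i\ge1$.
Their behaviour at site $0$ is arbitrary.
For $t\le N$, w.o.p.\ $|H_i(s)-H'_i(s)|\le CK$ for all $s\le t$ and $i\ge3t+2K$.
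\end{lem}

\subsection{Labels}
Let $X^1$, $X^2$ follow the clocks, with $\eta^1\le\eta^2$ and $D=X^1-X^2$ integer valued.
Then $D_i-D_{i-1}=\eta^2_i-\eta^1_i\in\{0,1\}$.
Suppose that a third process has the form
\begin{equation}\label{eq:label}
W_i=X_i^1+\phi(D_i),
\end{equation}
where $\phi$ is a height function.
Call the label $k$ \emph{active} if $(D_{i-1},D_i,D_{i+1})=(k-1,k,k+1)$ for some, necessarily unique, site $i$.

We claim that a bulk ring at $i$ preserves \eqref{eq:label}, provided that the same move is applied to $\phi$ at $D_i$ when $D_{i+1}-D_{i-1}=2$, and $\phi$ is left alone otherwise.
In the first case $X^1$ and $X^2$ do not move, and $X^1$ is constant on $\{i-1,i,i+1\}$, so the claim is clear.
In the other case $D$ takes values in a set $\{k,k+1\}$ on these three sites, before and after the ring.
There $W$ differs by a constant from $X^1$ or from $X^2$, and moves with it.

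The rings that act on $\phi$ are ignored by $(X^1,X^2)$, so they can be drawn from an independent family of clocks.
Let $\mathcal G$ be generated by the trajectories of $X^1$, $X^2$ and the boundary clocks.
In the two lemmas below $(X^1,X^2)$ is autonomous.
Given $\mathcal G$, the function $\phi$ then makes up and down moves at rates $\ell$ and $\sigma$ at each label, during a prescribed set of times.

For a solution $X$ and an interval $S\subseteq\bZ$, let $X^S$ be the solution with
\[
X_j^S(0)=\inf_{y\in S}\big\{X_y(0)+(y-j)^+\big\}.
\]
This is the largest height function that agrees with $X(0)$ on $S$.

\begin{lem}[Cutting]\label{lem:cut}
Let $X(0)$ be independent of the clocks, and let $S=S_1\cup S_2$ with $\max S_1=\min S_2$.
For each $t$, w.o.p.\ $X^S(t)\ge\min\{X^{S_1}(t),X^{S_2}(t)\}-3K$ on $\bZ$.
\end{lem}

\begin{proof}
The configurations of $X^1=X^{S_1}$ and $X^2=X^{S_2}$ are ordered.
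At time $0$, $W=X^S$ has the form \eqref{eq:label} with $\phi_0(k)=\min\{0,-k\}$.
Up moves fix $\phi_0$.
The height functions $\phi\le\phi_0$ with finite area $|\phi|=\sum_k(\phi_0-\phi)(k)$ are Young diagrams.
The probability $\Pi(\phi)\propto\tau^{|\phi|}$ is reversible for the moves at each label separately.
By monotonicity, given $\mathcal G$, $\phi_t$ dominates a sample of $\Pi$.

As $\phi_0-\phi$ is $1$-Lipschitz, $\max(\phi_0-\phi)\ge3K$ forces $|\phi|\ge9K^2$.
Let $q=\sqrt\tau\le1-1/(2\ell)$.
Since $\log\prod_n(1-q^n)^{-1}\le\pi^2/(6(1-q))$,
\[
\Pi\big\{|\phi|\ge9K^2\big\}\le q^{9K^2}\prod_{n\ge1}(1-q^n)^{-1}\le\exp\Big(-\frac{9K^2}{2\ell}+\frac{\pi^2\ell}3\Big)\le e^{-K}.\qedhere
\]
\end{proof}

We next use G\"artner's transform.
Let $q\in(0,1)$ with $q\ge\tau$, and $Y_k=q^{H_k}$.
Checking the four values of $(\eta_k,\eta_{k+1})$ shows that the clocks at $k$ give $Y_k$ a drift at most
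\begin{equation}\label{eq:gartner}
\cB Y_k=\ell(Y_{k-1}-Y_k)+\ell q(Y_{k+1}-Y_k),
\end{equation}
with equality if $q=\tau$.

\begin{lem}[Reflection inequality]\label{lem:refl}
Let $X^1$, $X^2$ be ASEPs on $\bZ_+$ with $\eta^1(0)\le\eta^2(0)$, independent of the clocks.
Suppose that their boundary clocks are ordered as those of $H$, $H'$ in {\rm(C2)}.
Let $W$ start from $X^2(0)$ and use the boundary clocks of $X^1$.
For $t\le N$, with probability at least $1-C(K/N)^4$,
\[
W_0(t)\ge X^1_0(t)-R-5\cE,\qquad R=\sup_{s\le t}\big[X_0^1(s)-X_0^2(s)\big].
\]
\end{lem}

\begin{proof}
Adding a constant to $X^1$, we may assume that $D$ is integer valued.
At time $0$, \eqref{eq:label} holds with $\phi(k)=-k$, $k\ge D_0$.
After a boundary ring used by $X^1$, the processes $W$ and $X^1$ have the same occupation at site $1$.
This also holds after a creation that changes only $X^2$, since both were empty there.
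No other boundary ring has an effect.
So \eqref{eq:label} persists if at these $\mathcal G$-measurable times we set $\phi(D_0)=\phi(D_1)$, with the new value of $D_0$.
Only labels at most $R+1$ are involved in these resettings.

Let $q=e^{-1/K}\ge\tau$ and $y(s,k)=\bE[q^{\phi_s(k)}\,|\,\mathcal G]$.
Between resettings, $\partial_sy\le\cB y$ at active labels and $\partial_sy=0$ at the others.
Let $\Gamma(j)=q^{-j}+q^j$ for $j\ge0$ and $\Gamma(j)=2$ for $j\le0$.
We have $\cB q^{-j}=0$, $\cB q^j=\ell(1-q)(q^{-1}-q)q^j$ and $\cB\Gamma(0)=\ell(1-q)^2$.
Hence $\cB\Gamma\le C_1/K$ with a universal $C_1$, and
\[
\bar y(s,k)=q^{-R-1}\big[\Gamma(k-R-1)+C_1s/K\big]
\]
satisfies $\partial_s\bar y\ge\max\{0,\cB\bar y\}$.
It dominates $q^{-k}$ at time $0$.
It is constant on $k\le R+1$, so resettings preserve $y\le\bar y$.
The rates are bounded and $y$ grows at most exponentially in $k$, so the maximum principle gives $y\le\bar y$.
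In particular
\[
\bE\big[q^{W_0(t)-X_0^1(t)+R}\big]\le q^{-1}(2+C_1t/K)\le CN/K.
\]
Since $q^{5\cE}=(K/N)^5$, Markov's inequality concludes the proof.
\end{proof}

\section{Bounds in the bulk}

\subsection{Fans}
The error in the next lemma has no logarithm.
This matters because the lemma will be used on all scales between $K$ and $N$.

\begin{lem}\label{lem:fan}
Let $\theta\in\{0,\ldots,N\}$, and let $X$ be the solution with $X(0)=\lfloor F(\theta,\cdot)\rfloor$.
W.o.p., for all $i\in\bZ$,
\begin{align*}
X_i(t)&\ge F(\theta+t,i)-CK\quad\text{for }t\le N,\\
X_i(t)&\le F(\theta+t,i)+CK\quad\text{for }t\le\theta.
\end{align*}
\end{lem}

\begin{proof}
The empty and full configurations are frozen, so $X_i\ge i^-$ always.
Also $X_i$ is nonincreasing and $X_i+i$ is nondecreasing in $i$.
With \eqref{eq:time}, it thus suffices to treat a fixed $t$ and a fixed $|i|\le2N$.

For $c\in[\lambda,1-\lambda]$ and $v=1-2c$, \eqref{eq:alg} gives
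\[
F(\theta,j)\ge\max_\pm\psi_{c\pm\lambda}(\theta,j)=\psi_c(\theta,j)+\lambda|j-v\theta|-\lambda^2\theta.
\]
As $\lambda^2N\le K$, \eqref{eq:wedge} yields $X_i(t)\ge\psi_c(\theta+t,i)-CK$.
The same holds for $c=0,1$.
Restricting the maximum that defines $F(\theta+t,i)$ to these values of $c$ changes it by at most $2\lambda^2N$.
This proves the lower bound.

For the upper bound, \eqref{eq:time} allows us to assume that $\ep=4\sqrt{K/\theta}\le1/8$.
Note that $\lambda\le\ep/4$.
Put $v=i/(\theta+t)$ and $c=(1-v)/2$, and suppose first that $c\in[2\ep,1-2\ep]$.
Let $y=\lfloor v\theta\rfloor$ and $n=\lceil4\ep\theta\rceil$.
Let $G$ be the solution $G^+$ centred at $y$, raised by $\psi_c(\theta,y)$.
W.o.p.,
\[
|G_j(0)-\psi_c(\theta,j)|\le\lambda|j-y|+K\ \ \forall j,\qquad G_i(t)\le\psi_c(\theta+t,i)+K.
\]
Cut $\bZ$ at $y\pm n$ into three intervals $S_-$, $S_0$, $S_+$.
By Lemma \ref{lem:cut}, used twice, at least one of them satisfies
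\begin{equation}\label{eq:piece}
G^S_i(t)\le\psi_c(\theta+t,i)+7K=F(\theta+t,i)+7K.
\end{equation}

Let $z=y-n$.
Since $2\lambda\le\ep$ and $\ep+\lambda\le c$, we have for all $j$
\[
G_j^{S_-}(0)\ge\psi_c(\theta,j)+\ep(j-z)+\lambda|j-z|-\lambda n-K.
\]
Apply \eqref{eq:wedge} with $c-\ep$ in place of $c$, and use $i-z-vt\ge n-1$:
\[
G_i^{S_-}(t)-\psi_c(\theta+t,i)\ge\ep(n-1)-\ep^2t-\lambda n-3K\ge2\ep^2\theta-4K=28K.
\]
The same bound holds for $S_+$ by symmetry.
Hence \eqref{eq:piece} holds for $S_0$.
On $S_0$, \eqref{eq:alg} gives $X_j(0)\le\psi_c(\theta,j)+(n+1)^2/(4\theta)\le G_j(0)+CK$.
Therefore $X\le G^{S_0}+CK$ everywhere, and the upper bound follows.

At the largest $i$ just treated, $F(\theta+t,i)\le8\ep^2\theta+1\le CK$.
At the smallest, $F(\theta+t,i)+i\le CK$.
The monotonicity of $X_i$ and $X_i+i$ now covers the remaining $i$.
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
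Let $X$ be a solution with deterministic initial datum.
W.o.p., for all $t\le N$ and $|i|\le N$,
\[
X_i(t)\ge\inf_{y\in\bZ}\big\{X_y(0)+F(t,i-y)\big\}-C\cE.
\]
\end{prop}

\begin{proof}
Fix $t$ and $i$.
Cut $\bZ$ into $(-\infty,i-N]$, $[i+N,\infty)$ and $O(N/K)$ intervals of length at most $K$.
Apply Lemma \ref{lem:cut} along a binary tree of depth $O(\log(N/K))$.
This gives $X_i(t)\ge\min_SX_i^S(t)-C\cE$.
If $S$ is a bounded piece and $y\in S$, then $X^S_j(0)\ge X_y(0)+(y-j)^+-K$.
So $X_i^S(t)\ge X_y(0)+F(t,i-y)-CK$, by Lemma \ref{lem:fan} with $\theta=0$.
For the two unbounded pieces the same holds with $y=i\mp N$, by comparison with the empty and the full configuration.
\end{proof}

\subsection{An upper bound that ignores the boundary}
The next result says in particular that no reservoir can force a current larger than $1/4$.

\begin{prop}[Upper bound]\label{prop:upper}
Let $H$ be a process on $\bZ_+$ that follows the clocks at all sites $i\ge1$ and behaves arbitrarily at site $0$.
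W.o.p., for all $0\le s\le t\le N$ and $0\le i,y\le3N$,
\[
H_i(t)\le H_y(s)+F(t-s,i-y)+C\cE.
\]
\end{prop}

\begin{proof}
We may fix $y$ and take $s=0$, $H_y(0)=0$.
Let $\Lambda=C_2K$, with $C_2$ a large integer.
On $[\Lambda,N]\times\{1,\ldots,11N\}$ define
\[
\Psi(t,x)=P(t,x-y)+2\Lambda\log\frac t\Lambda+\Lambda\log\frac{11N}x+C_3\Lambda.
\]
By \eqref{eq:time}, we can choose $C_3$ so that $H\le\Psi$ for $t\le2\Lambda$.

It suffices to show that $H\le\Psi+1$.
Indeed, times $t\le\Lambda$ are covered by \eqref{eq:time}.
For $t\ge\Lambda$, let $i'$ be the projection of $i$ on $[y-t,y+t]$, and take $x=\lceil i'\rceil+K$.
Then $H_i\le H_x+(i'-i)^++K+1$ and $\Psi(t,x)\le F(t,i'-y)+C\cE$.
Finally $F(t,i'-y)+(i'-i)^+=F(t,i-y)$.

We work on the event where Lemmas \ref{lem:local} and \ref{lem:fan} hold for all integer starting times, durations and ages in $[0,N]$, and all integer centres in $[-12N,12N]$.
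Here Lemma \ref{lem:local} compares $H$ with the solution restarted from $H$, extended to the left by particles.
Real ages and centres are covered by rounding.
The constants $C$ below do not depend on $C_2$.

\emph{Step 1: a contact point.}
Suppose that $\sup(H-\Psi)>1$.
Choose $(t,x)$ at which $H-\Psi$ exceeds its supremum minus $1$, and such that $x$ maximises $H-\Psi$ at time $t$.
Then $t>2\Lambda$.
We have $\partial_x\Psi=-(1-v)/2$, where
\[
v=v(x)=\frac{x-y}t-\frac{2\Lambda}x
\]
is increasing in $x$.
The increments of $H$ lie in $[-1,0]$.
So maximality gives $v(x+1)\ge-1$ if $x<11N$, and $v(x-1)\le1$ if $x>1$.
It follows that $\Lambda\le x\le7N$ and $|v|\le2$.
Put $c=(1-v)/2$ and
\[
\frac1\Theta=\frac1t+\frac y{tx}+\frac\Lambda{x^2}.
\]
Direct computation, with $y/t\le x/t+2$ for the lower bound on $\Theta$, gives
\begin{equation}\label{eq:Theta}
\partial_t\Psi=J(c)+\frac\Lambda\Theta,\qquad |v|\le\frac{2x}\Theta,\qquad \frac\Lambda4\le\Theta\le\min\Big\{t,\frac{x^2}\Lambda\Big\}.
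\end{equation}

\emph{Step 2: a fan above $H$.}
Let $0<\theta\le\Theta/48$, $-\theta\le r\le0$, $|j|\le x/2$ and $\zeta=j-vr$.
Expand $P$ exactly, use the concavity of $\log t$, and use $-\log(1+z)\le-z+z^2$ for $|z|\le1/2$.
With \eqref{eq:Theta},
\begin{align*}
\Psi(t+r,x+j)-\Psi(t,x)&\le\psi_c(r,j)+\frac{\Lambda r}\Theta+\frac{(\zeta-2\Lambda r/x)^2}{4(t+r)}+\frac{\Lambda j^2}{x^2}\\
&\le\psi_c(r,j)+\frac{\Lambda r}\Theta+\frac{3\zeta^2}\Theta+\frac{12\Lambda r^2}{\Theta^2}\\
&\le\psi_c(r,j)-\frac{\Lambda|r|}{2\Theta}+\frac{\zeta^2}{16\theta}.
\end{align*}
By \eqref{eq:alg}, $P(2\theta+r,j+2v\theta)\ge P(2\theta,2v\theta)+\psi_c(r,j)+\zeta^2/(8\theta)$.
With $M=H_x(t)-P(2\theta,2v\theta)$, the choice of $(t,x)$ therefore yields
\begin{equation}\label{eq:touch}
H_{x+j}(t+r)\le M+P(2\theta+r,j+2v\theta)+1-\frac{\Lambda|r|}{2\Theta}-\frac{\zeta^2}{16\theta}.
\end{equation}
Below we choose $\theta$ with $t-\theta\in\bZ$, which is possible as $\Theta$ is large.
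Lemma \ref{lem:fan} then provides a solution $X$, started at time $t-\theta$, such that
\begin{equation}\label{eq:test}
|X_{x+j}(t+r)-F(2\theta+r,j+2v\theta)|\le CK\quad\text{for all }j\in\bZ,\ r\in[-\theta,0].
\end{equation}

\emph{Step 3: the case $\Theta\ge50x$.}
Take $\theta\in[\Theta/50,\Theta/48]$.
Then $x\le\theta$ and $|v|\theta\le x/24$, so $P$ can be replaced by $F$ in \eqref{eq:touch}.
On the bottom $r=-\theta$ we have $\Lambda|r|/(2\Theta)\ge\Lambda/100$.
On the sides $|j|=\lfloor x/2\rfloor$ we have $|\zeta|\ge x/3$, hence $\zeta^2/(16\theta)\ge x^2/(3\Theta)\ge\Lambda/3$.
By \eqref{eq:test} and (C1),
\begin{equation}\label{eq:contra}
H_x(t)\le M+X_x(t)+CK-\Lambda/1200.
\end{equation}

\emph{Step 4: the case $\Theta<50x$.}
Take $\theta\in[\Theta/600,\Theta/500]$, so that $\theta\le x/10$.
The range $|j|\le x/2$ contains the set $|j+2v\theta|\le\theta$.
Outside this set, $F(\theta,j+2v\theta)$ has the extreme slopes $-1$ and $0$.
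So \eqref{eq:touch} at $r=-\theta$ implies
\[
H(t-\theta)\le M+X(t-\theta)+CK-\Lambda/1200
\]
on all of $\bZ$, where $H(t-\theta)$ is extended by particles.
Since $x\ge3\lceil\theta\rceil+2K$, Lemma \ref{lem:local} and (C2) give \eqref{eq:contra} again.

In both cases, \eqref{eq:test} and $F\le P$ give $M+X_x(t)\le H_x(t)+CK$.
This contradicts \eqref{eq:contra} when $C_2$ is large.
\end{proof}

\section{The boundary current}\label{sec:bd}

Consider $\bZ_+$ with constant rates $\alpha,\gamma\ge0$.
The roots of $\rho^2-(1+\alpha+\gamma)\rho+\alpha$ are $\rho_-$ and $1+\mu$ for some $\mu\ge0$.
Therefore
\[
\alpha=(1+\mu)\rho_-,\qquad\gamma=\mu(1-\rho_-).
\]
In words, every reservoir satisfies Liggett's relation with $\sigma$ replaced by its own parameter $\mu$.
With this $\mu$, couple the reservoirs of densities $c\in[0,1]$ so that the creation clocks increase and the annihilation clocks decrease with $c$.

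Let $a=\min\{\rho_-,1/2\}$ and $A=J(a)$.
Construct $G^a$ and $G^{1/2}$ of Lemma \ref{lem:stat} with ordered configurations, and set
\begin{equation}\label{eq:R}
\cR=\cE+\Delta_a+\Delta_{1/2},\qquad\text{so that}\quad\bE\cR\le CN\ve_N.
\end{equation}
Let $Z^s$ be the process with rates $\alpha,\gamma$ started at time $s$ from the empty state $Z^s(s)\equiv0$.

\begin{lem}\label{lem:current}
With probability at least $1-C(K/N)^2$,
\[
|Z_0^s(t)-A(t-s)|\le C\cR
\]
for all multiples $s$ of $K$ and all $t\in[s,N]$.
\end{lem}

\begin{proof}
By \eqref{eq:time} we may take $t$ to be a multiple of $K$ as well.
By (C2), $Z^s_0(t)\ge G^a_0(t)-G^a_0(s)\ge A(t-s)-2\Delta_a$.
By Proposition \ref{prop:upper}, w.o.p.
\begin{equation}\label{eq:quarter}
Z_0^s(r)\le(r-s)/4+C\cE\quad\text{for all }r\in[s,N].
\end{equation}
This finishes the proof if $a=1/2$.

Otherwise $a=\rho_-$.
Apply Lemma \ref{lem:refl} from time $s$, with $X^1=Z^s$ and $X^2=G^{1/2}-G^{1/2}_0(s)$.
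By \eqref{eq:quarter}, $R\le C\cE+2\Delta_{1/2}$.
The order of the configurations gives $W(s)\le G^a(s)-G^a_0(s)$, and $W$ and $G^a$ use the same clocks.
Hence
\[
Z^s_0(t)\le W_0(t)+R+5\cE\le G_0^a(t)-G_0^a(s)+C\cR\le A(t-s)+C\cR.
\]
A union bound over the $O((N/K)^2)$ pairs $(s,t)$ completes the proof.
\end{proof}

Let $H$ be the process on $\bZ_+$ with rates $\alpha,\gamma$ and deterministic initial datum $h_0$, interpolated linearly.
Let $h$ be given by \eqref{eq:var} on the half-line.
Split a path at its first and last visits to $0$.
Use Jensen's inequality on the outer parts and $\cL\ge A-\dot w/2$ on the middle part.
Broken lines attain the resulting bounds, so
\begin{equation}\label{eq:half}
\begin{gathered}
h(t,x)=\min\Big\{h^\circ(t,x),\ \inf_{s\le t}\big[b(s)+F(t-s,x)\big]\Big\},\quad\text{where}\\
h^\circ(t,x)=\inf_{0\le y\le x+t}\big[h_0(y)+F(t,x-y)\big],\qquad b(t)=\inf_{s\le t}\big[h^\circ(s,0)+A(t-s)\big].
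\end{gathered}
\end{equation}

\begin{prop}\label{prop:half}
With probability at least $1-C(K/N)^2$, $|H_i(t)-h(t,i)|\le C\cR$ for all $t\le N$ and $0\le i\le N$.
\end{prop}

\begin{proof}
\emph{Upper bound.}
Proposition \ref{prop:upper} gives $H\le h^\circ+C\cE$.
By (C2), $H_0(t)\le H_0(s)+Z_0^s(t)$, so Lemma \ref{lem:current} gives $H_0\le b+C\cR$.
A second use of Proposition \ref{prop:upper}, with $y=0$, gives $H\le h+C\cR$.

\emph{Lower bound at site $0$.}
Let $X^2$ start from $h_0$, with no annihilation.
Let its creation rings be those of $H$ together with the up rings of site $0$.
By (C3), $X^2$ dominates the solution started from $h_0$ extended by particles.
For that solution, points $y\notin[0,s]$ do not lower the infimum in Proposition \ref{prop:lower} at $(s,0)$.
Thus $X_0^2(s)\ge h^\circ(s,0)-C\cE$ for all $s\le N$.

Now apply Lemma \ref{lem:refl} with $X^1=Z^0$, so that $W=H$.
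Together with Lemma \ref{lem:current}, it gives
\begin{equation}\label{eq:bdlow}
H_0(t)\ge\inf_{s\le t}\big[X_0^2(s)+Z_0^0(t)-Z_0^0(s)\big]-5\cE\ge b(t)-C\cR
\end{equation}
for all multiples $t$ of $K$.
By \eqref{eq:time}, $H_0\ge b-C\cR$ on all of $[0,N]$.

\emph{Lower bound inside.}
Fix integers $t$, $i$ and let $M=h(t,i)$.
Let $X$ be the solution with $X_j(0)=\lfloor M-F(t,i-j)\rfloor$.
Since $M\le h^\circ(t,i)$, we have $X(0)\le H(0)$ on $\bZ_+$.

For $s\le t$, choose $c\in[0,1]$ with $F(t-s,i)=\psi_c(t-s,i)$, and let $y=-(1-2c)s$.
Then $F(s,-y)=\psi_c(s,-y)$, so $F(t,i-y)\ge F(t-s,i)+F(s,-y)$.
Apply Proposition \ref{prop:upper} to $X$ on $[-N,\infty)$, from the integer nearest to $y$.
With \eqref{eq:half} and \eqref{eq:bdlow},
\[
X_0(s)\le M-F(t-s,i)+C\cE\le b(s)+C\cE\le H_0(s)+C\cR.
\]
By (C1), $H_i(t)\ge X_i(t)-C\cR$.
Finally, $X_i(t)\ge M-C\cE$ by Proposition \ref{prop:lower}.
The events concerning $X$ hold w.o.p., so this holds for all $(t,i)$ simultaneously.
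\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
We may assume that the initial configuration is deterministic.
By Lemma \ref{lem:time} with $n=N-1$, the supremum of $|H-h|$ over $t\le N/10$ has $L^2$ norm at most $CN$.
This suffices if $N<C_0K$, since $\ve_N$ is then bounded below.

Otherwise, by symmetry, consider only $i\le N/2$.
Extend the initial configuration by holes, and let $H'$ be the process on $\bZ_+$ with the same left reservoir.
The mirror image of Lemma \ref{lem:local} gives $|H_i(t)-H'_i(t)|\le CK$ for $t\le N/10$, w.o.p.
At these points the variational formulas on $[0,N]$ and on $[0,\infty)$ agree, since only paths within distance $t$ matter.
Now apply Proposition \ref{prop:half} and \eqref{eq:R}.
By the Cauchy--Schwarz inequality, the exceptional event contributes at most $CK$ to the expectation.
\end{proof}

\section{Estimates}\label{sec:est}

\subsection{Block averages}
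Suppose that $H$ follows the clocks at $1,\ldots,n$, and let $\bar H=n^{-1}\sum_{j=1}^nH_j$.
Then
\begin{equation}\label{eq:block}
\bar H(t)-\bar H(0)=\int_0^t\Big[\frac1n\sum_{j=1}^n\eta_j(1-\eta_{j+1})+\frac\sigma n(\eta_1-\eta_{n+1})\Big]ds+\mathcal M(t).
\end{equation}
The martingale $\mathcal M$ has jumps $\pm1/n$ at total rate at most $n\ell$.
Since $e^z-1-z\le z^2$ for $|z|\le1$, both $\exp(\pm\mathcal M(t)-\ell t/n)$ are supermartingales.

\begin{proof}[Proof of Lemma \ref{lem:time}]
Combine \eqref{eq:block}, the bound $|H_i-\bar H|\le n$, and the maximal inequality for these supermartingales.
\end{proof}

\subsection{Product measures}
Consider occupation variables $\eta_m,\ldots,\eta_n$, and insert $\pi_c$, $0<c<1$, in the forward equation.
The bulk jumps contribute $(\eta_n-\eta_m)\pi_c$.
A right reservoir with $\beta=1-c$, $\delta=0$ contributes $(c-\eta_n)\pi_c$.
A left reservoir with the rates of Lemma \ref{lem:stat} contributes $(\eta_m-c)\pi_c$.

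\begin{proof}[Proof of Lemma \ref{lem:stat}]
The case $c=0$ is trivial.
Otherwise the three terms above cancel.
Sending the right end to infinity, we see that the configuration of $G^c$ is stationary.

Use \eqref{eq:block} with $t=n\ge K$.
At each time, $G_0^c-\bar G^c$ is a sum of $n$ bounded independent variables, and the sum in the integrand has bounded $1$-dependent terms.
The $\sigma$ term contributes at most $\sigma$, and $(|\mathcal M(n)|-\ell)^+$ has an exponential tail.
Hence
\[
|G^c_0(n)-J(c)n|\le2\ell+Y_n,\qquad\|Y_n\|_{L^4}\le C\sqrt n.
\]
If $t\le N$ is a multiple of $K$, then $[0,t]$ is a union of dyadic blocks, with at most one of each length $n=2^kK$.
There are at most $N/n$ blocks of length $n$ in $[0,N]$.
Using Lemma \ref{lem:time} for the remaining times,
\[
\bE\Delta_c\le CK+\sum_{n=2^kK\le N}\big[2\ell+C(N/n)^{1/4}\sqrt n\,\big]\le C(\sqrt N+\cE).\qedhere
\]
\end{proof}

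\begin{proof}[Proof of Lemma \ref{lem:bern}]
Let $\xi=\pm\lambda$ and $f(z)=1/(1+e^{-z})$.
Choose $z$ so that the mean of $f$ between $z$ and $z+\xi$ equals $c$, and put $c_-=f(z)$, $c_+=f(z+\xi)$.
Then
\[
e^\xi=\frac{c_+(1-c_-)}{c_-(1-c_+)},\qquad e^{\xi c}=\frac{1-c_-}{1-c_+}.
\]
Since $f'=J(f)\le1/4$, we also have $|c_\pm-c|\le\lambda/4$ and $|c_+-c_--\xi J(c)|\le\lambda^3$.

Let $G=G^\pm$ have $G_0(0)=0$ and independent initial occupations, of density $c_-$ on $j\le0$ and $c_+$ on $j\ge1$.
By Hoeffding's maximal inequality, the bound on $G(0)$ fails with probability at most $4e^{-6\lambda K}$.

Restrict the system to $\eta_{-M+1},\ldots,\eta_M$, with $\alpha=c_-$, $\beta=1-c_+$ and $\gamma=\delta=0$.
Let $\mathfrak n_t(\eta)=\bE[e^{\xi G_{-M}(t)};\,\eta(t)=\eta]$, so that $\mathfrak n_0=e^{\xi cM}\pi_{c_+}$.
In the forward equation for $\mathfrak n_t$, each creation carries the factor $e^\xi$.
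Applied to $\pi_{c_+}$, the left end therefore contributes $(\eta_{-M+1}-c_-)\pi_{c_+}$, and the three contributions add up to $(c_+-c_-)\pi_{c_+}$.
Thus $\mathfrak n_t=e^{(c_+-c_-)t}\mathfrak n_0$.
Since $\pi_{c_+}(e^{-\xi\eta_j})=e^{-\xi c}$,
\[
\bE\,e^{\xi G_i(t)}=e^{(c_+-c_-)t-\xi ci}\le e^{\xi\psi_c(t,i)+1}\quad\text{for }t\le N.
\]
By Fatou's lemma the inequality survives the limit $M\to\infty$.
Markov's inequality and $\lambda K\ge N^{1/15}$ finish the proof.
\end{proof}

\subsection{Discrepancies}
Let $H$, $H'$ agree at time $0$ and follow the same clocks at all sites $i\ge1$.
Put $d_j=|\eta_j-\eta'_j|$.
For weights $1\le u_1\le u_2\le\dots\le2$, nonincreasing in time, let
\[
U=u_N^{|H_N-H'_N|}\prod_{j\ge1}u_j^{d_j}.
\]
On $\bZ_+$ the first factor is omitted.
Rings at the right end do not increase $U$.

A discrepancy jumps to a free site on its right at rate at most $\ell$, and to a free site on its left at rate at least $\sigma$.
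Two adjacent discrepancies either stay or annihilate.
Also $\ell(z-1)+\sigma(z^{-1}-1)\ge0$ for $z\ge1$.
So the bulk clocks give $U$ a drift at most
\begin{equation}\label{eq:drift}
U\sum_{j\ge1}d_j\frac{\cA u_j}{u_j},\qquad\cA u_j=\ell(u_{j+1}-u_j)+\sigma(u_{j-1}-u_j),\quad u_0:=u_1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $z=e^{1/K}$, $n=\lceil3t\rceil+K$ and $\kappa=\ell(z-1)+\sigma(z^{-1}-1)\le3/K$.
With the convention $0^0=1$, set
\[
\chi_j(s)=2e^{\kappa(t-s)}z^{-n}\big[z^{j-1}-(\tau/z)^{j-1}\big],\qquad u_j=1+\min\{1,\chi_j\}.
\]
For $j\ge2$ we have $(\partial_s+\cA)\chi_j=0$, hence $(\partial_s+\cA)u_j\le0$.
Since $u_1=1$, the behaviour at site $0$ does not affect $U$.
Moreover $\cA u_1\le\ell\chi_2(s)\le Ce^{-3s/K}$, whose integral is at most $CK$.
By \eqref{eq:drift} and the maximal inequality for supermartingales, $\sup_{s\le t}\log U\le CK$ with probability at least $1-e^{-K}$.
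Finally $u_j=2$ for $j>n$, so $U\ge2^{|H_i-H'_i|}$ for $i>n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
This proof does not need $N\ge C_0K$.
We change one reservoir at a time, so by symmetry we may assume that only the left rates differ.
Couple the two left reservoirs maximally.
Let $b=\bar\alpha+\bar\gamma$ and $g=|\alpha-\bar\alpha|+|\gamma-\bar\gamma|$.
A discrepancy at site $1$ is created at rate at most $g$ and removed at rate at least $b-g$.

Take $u_j=2-b\tau^{j-1}/(1+b)$.
Then $\cA u_j=0$ for $j\ge2$, $\cA u_1=b/(1+b)$ and $u_1-1=1/(1+b)$.
For either value of $d_1$, the total drift of $U$ is therefore at most $Ug/(1+b)$.
The maximal inequality gives
\[
\bE\sup\log U\le1+\int\frac g{1+b}\,ds\le1+N\omega(\br,\bar\br).
\]
Now $\log u_j\ge(1-\tau^{j-1})\log2$, $\sum_j\tau^{j-1}\le\ell$, and $1-\tau^{N-1}\ge1/4$ because $\sigma\le N$.
Hence
\[
\max_i|H_i-H_i'|\le|H_N-H_N'|+\sum_jd_j\le C\log U+\ell.
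\]
Divide by $N$ and use $\ell/N\le C\ve_N$.
\end{proof}

\subsection{Lower bounds on the error}
Here the constants may depend on $pT$, and $t=pTN$ is the final microscopic time.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Start from the empty configuration, with $\gamma=\delta=0$, $\beta=1$, and $\alpha$ equal to either $1/4$ or $(1+N^{-1/2})/4$.
Then $\rho_-=\alpha$ and $h(t,0)=J(\alpha)t$, because $\cL\ge J(\alpha)-\alpha\dot w$.
The two values of $h(t,0)$ differ by at least $c\sqrt N$.
The laws of the two creation clocks on $[0,t]$ have bounded relative entropy.
So the two processes can be coupled to coincide with probability at least $c$.
For one of the two rates, therefore, $\bE|H_0(t)-h(t,0)|\ge c\sqrt N$.
This holds for every $\sigma$, and it proves the theorem when $\sigma\le N^{2/5}$.

It remains to obtain an error $c\,\sigma\log(1/\nu)$ when $\sigma\ge N^{2/5}$.
Take $\alpha=\beta=\ell$ and $\gamma=\delta=0$.
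Let $y=\lfloor N/2\rfloor$ and, up to an additive constant, $H_j(0)=(y-j)^+$.
The constant path gives $h(t,y)\le t/4$.
By (C3) at both ends, $H$ dominates the solution $X$ with the same step datum.

By \eqref{eq:gartner} with $q=\tau$, we have $\bE\tau^{X_y(t)}=\bE\tau^{S_t^-}$, where $S$ is a random walk from $0$ with left rate $\ell$ and right rate $\sigma$.
Write $\tau=e^{-b}$, so that $1/\ell\le b\le1/\sigma$ and $(\sqrt\ell-\sqrt\sigma)^2=\tanh(b/4)$.
If $\tilde S$ is the symmetric walk with rate $\sqrt{\ell\sigma}$ in each direction, then
\[
\bP(S_t=j)=e^{-t\tanh(b/4)}\tau^{j/2}\,\bP(\tilde S_t=j),\qquad\bP(\tilde S_t=j)\le C(\sigma t)^{-1/2}.
\]
Summing over $j$ gives $\bE\tau^{X_y(t)}\le C\sqrt{\sigma/t}\;e^{-t\tanh(b/4)}$.
By Jensen's inequality and $\tanh z\ge z-z^3/3$,
\[
\bE H_y(t)-h(t,y)\ge\frac1{2b}\log\frac t{C\sigma}-b^2t\ge c\,\sigma\log\frac1\nu,
\]
provided that $\nu\le\nu_0$ and $N\ge N_0$.
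\end{proof}

\end{document}
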